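# A short proof of the Chebyshev–Frobenius theorem for stated skein modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Bloomquist–Lê theorem: the Chebyshev–Frobenius homomorphism exists for every marked 3-manifold and every root of unity, and it commutes with splitting. The proof includes the unmarked case, due to Bonahon and Wong. Instead of computing the threaded crossing, we show that the error in the crossing relation is transparent to a single strand and therefore has no leading term. Compatibility with splitting is then deduced from existence.

## 1. The theorem

A *marked 3-manifold* $(M,\mathcal N)$ is an oriented 3-manifold with a set $\mathcal N$ of oriented open intervals in $\partial M$, called *markings*, whose closures are disjoint arcs. A *stated tangle* is an unoriented framed tangle with endpoints on $\mathcal N$. At each endpoint the framing is a positive tangent vector of $\mathcal N$, and a state $+$ or $-$ is given.

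In diagrams the framing points at the reader. Near a marking, $\partial M$ is a vertical line on the right, and the marking also points at the reader. We spread the endpoints along this line, drawing those nearer the reader further up the page. We use the following notation.

- $|s_1\cdots s_n\rangle$ denotes $n$ horizontal strands ending at consecutive endpoints, with states $s_1,\dots,s_n$ read down the page.
- $\subset$ and $\supset$ denote arcs of those shapes.
- $\sigma$ is the crossing whose overstrand runs from upper left to lower right, and $\sigma_i$ is this crossing on strands $i,i+1$.
- Juxtaposition is concatenation from left to right.

Let $\omega\in\mathbb C^\times$ and $q=\omega^2$. The *stated skein module* $\mathscr S_\omega(M,\mathcal N)$ [L2, BL] is spanned by isotopy classes of stated tangles, modulo

$$
\begin{aligned}
&\text{(A)}\quad \sigma=q\,\mathrm{id}+q^{-1}\,{\supset}{\subset},
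&&\text{(B)}\quad \bigcirc=-q^2-q^{-2},\\
&\text{(C)}\quad {\subset}\,|{+-}\rangle=\omega^{-1},
&&\text{(D)}\quad {\subset}\,|{++}\rangle={\subset}\,|{--}\rangle=0,\\
&\text{(E)}\quad |{-+}\rangle=q^2\,|{+-}\rangle+\omega^{-1}\,{\supset}.
\end{aligned}
$$

Rotating (A) by a quarter turn gives $\sigma^{-1}=q^{-1}\mathrm{id}+q\,{\supset}{\subset}$.

Let $D\subset M$ be a properly embedded closed disk missing the closure of $\mathcal N$, and let $a$ be an oriented open interval in its interior. Cutting along $D$ gives $(M',\mathcal N')$, where $\mathcal N'=\mathcal N\cup a_1\cup a_2$ and $a_1,a_2$ are the copies of $a$. Suppose a tangle meets $D$ transversely, only in $a$, and with framing along $a$. A *lift* is obtained by cutting the tangle and giving the two copies of each cut point a common state. The *splitting homomorphism* $\Theta:\mathscr S_\omega(M,\mathcal N)\to\mathscr S_\omega(M',\mathcal N')$ of [L2, BL] sends the tangle to the sum of its lifts.

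Let $T_N$ be the polynomial with $T_N(x+x^{-1})=x^N+x^{-N}$. For $N\ge1$ it is monic of degree $N$, and all its exponents are congruent to $N$ modulo 2. To *thread* a component by $\sum c_kx^k$ is to replace it by $\sum c_k\cdot(k\text{ parallel copies})$, the copies being pushed off along the framing.

**Theorem** (Bloomquist–Lê). *Let $\omega$ be a root of unity, $N=\operatorname{ord}(\omega^8)$ and $\eta=\omega^{N^2}$. Let $(M,\mathcal N)$ be any marked 3-manifold.*

*(a) There is a unique linear map $\Phi:\mathscr S_\eta(M,\mathcal N)\to\mathscr S_\omega(M,\mathcal N)$ that threads every arc of a stated tangle by $x^N$ and every knot by $T_N$.*

*(b) For every $(D,a)$ we have $\Theta\Phi=\Phi\Theta$.*

### Earlier proofs

For $\mathcal N=\emptyset$, Bonahon and Wong [BW] proved (a) using the quantum trace. Lê [L1] gave a skein-theoretic proof using transparency, filtrations, several operators, and explicit calculations in the annulus and the twice-punctured disk. Higgins and Tambe [HT] gave a short proof from skein identities for the Jones–Wenzl projectors on $N-1$ and $2N-1$ strands.

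With markings, Lê and Paprocki [LP] treated positive states using quantum tori, and Korinman and Quesney [KQ] treated surfaces at roots of odd order. The proof of the full theorem in [BL] assumes the unmarked case. It also uses the injectivity of splitting for surfaces, an expansion of the cabled crossing, and the identity

$$T_N(\mathsf a+\mathsf d)=\mathsf a^N+\mathsf d^N\quad\text{in }\mathcal O_{q^2}(SL_2).\tag{1}$$

Kim, Lê and Wang [KLW] prove an $SL_n$ version using the representation theory of quantum groups, for manifolds with a marking on every component.

### What is new

The proof below has two new steps.

1. One leading-term argument proves the crossing relation, however the four ends of the crossing are connected. The Bonahon–Wong cases need no separate treatment, and the only coefficient computed is that of the identity braid.
2. Part (b) is deduced from (a) and the easy case of an arc cut once. Identity (1), which is (b) for the core of a solid torus, becomes a consequence.

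Beyond the objects in the statement, we import only the standard basis of the ordinary Kauffman bracket module of a surface. We use no quantum groups, quantum tori, Jones–Wenzl projectors, bases of stated skein algebras, or injectivity of splitting. No case of the theorem is assumed.

The idea of combining transparency with intersection filtrations is due to Lê [L1], and leading terms are used in a similar way to find centers in [FKL]. Lê's encircling curves act in filtration degree $n$ by $-q^{2n+2}-q^{-2n-2}$, which does not distinguish $n=N$ from $n=N-2$. Our test strand (Lemma 2) detects $q^{2n}$ itself, so no further calculation is needed. Lemma 1 is known [L1, LP, BL], and we include its proof.

From now on $\omega,N,\eta$ are as in the theorem. Thus

$$\operatorname{ord}(q^4)=N,\qquad \eta^2=q^{N^2},\qquad \mu:=q^{2N}=\pm1 .$$

Threading defines $\Phi$ on isotopy classes of tangles, and uniqueness is clear. To prove (a), we must show that $\Phi$ respects (A)–(E) with $\eta$ in place of $\omega$.

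## 2. The relations (B)–(E)

Let $\widehat\alpha$ be the *flat threading* of a tangle $\alpha$. It is defined like $\Phi(\alpha)$, except that the copies are drawn side by side, with endpoints ordered by our drawing convention. For knots this makes no difference.

For arcs it suffices to compare the two threadings on $\subset$, since all framed arcs have the same neighborhood. The copies of $\subset$ along the framing appear as $N$ translates up the page, each lying over the previous ones. Sliding the crossings to the upper end gives $N$ nested arcs followed by $N(N-1)/2$ crossings $\sigma_i^{-1}$. The states at that end are equal, so each crossing contributes $q^{-1}$ by (A) and (D). Hence

$$\Phi(\alpha)=\omega^{-kN(N-1)}\,\widehat\alpha\qquad\text{if $\alpha$ has $k$ arcs.}\tag{2}$$

**(B)** If $N$ is even then $\mu=-1$. So for either parity of $N$,
$$T_N(-q^2-q^{-2})=2(-1)^N\mu=-2\mu^N=-\eta^4-\eta^{-4}.$$

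**(C), (D)** The flat threading consists of $N$ nested arcs, which we remove starting with the innermost. In (D) we get $0$. In (C), formula (2) gives $\omega^{-N(N-1)}\omega^{-N}=\eta^{-1}$.

**(E)** Given (A) and (C), relation (E) is equivalent to

$$|{-+}\rangle=q\,\sigma|{+-}\rangle,\tag{E$'$}$$

so we may use (E′) as a defining relation instead. In the flat threading of $\sigma|{+-}\rangle$, each of $N$ positive strands crosses each of $N$ negative strands once. Removing these crossings from right to left by (E′) gives $q^{-N^2}|{-}^N{+}^N\rangle$. Both sides of (E′) have the same number of arcs, and $q^{N^2}=\eta^2$, so $\Phi$ respects (E′).

## 3. The crossing relation (A)

### 3.1. Reduction to a surface

Draw the crossing on a square $Q\subset M$, with its ends at the corners. A strand leaving $Q$ either returns to $Q$ or ends on a marking. Attach to $Q$ a thin strip along each such strand, normal to the framing. Call the strip a *band* in the first case and a *leg* in the second. The result is an oriented surface $\Sigma$. It carries three diagrams $X,Y,Y'$, which follow the cores of the strips and equal $\sigma$, $\mathrm{id}$, ${\supset}{\subset}$, respectively, in $Q$.

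Fix $N$ points on the end of each leg. A *turnback* is a small arc, free of crossings, joining two adjacent points on one leg. Let $K$ be the span of isotopy classes of framed tangles in $\Sigma\times[-1,1]$ with these fixed endpoints, modulo (A), (B), and all diagrams containing a turnback. Put

$$\Delta=\widehat X-q^{N^2}\widehat Y-q^{-N^2}\widehat{Y'}\in K .$$

There is a linear map $K\to\mathscr S_\omega(M,\mathcal N)$. It gives the $N$ endpoints on each leg the state of the original endpoint, and adds the flat threading of the components that miss $Q$. Turnbacks go to zero by (D). The three tangles in (A) have the same number of arcs. So by (2), **it suffices to prove $\Delta=0$.**

Later we will add one strand $e$, with endpoints on $\partial\Sigma$ away from the ends of the legs. Write $K_e$ for the module defined like $K$ with these two extra endpoints.

### 3.2. The standard basis

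The Kauffman bracket module of an oriented surface, with fixed endpoints, has as a basis the isotopy classes of crossingless diagrams without contractible loops ([P]; see also [L1, §1]). Resolving crossings preserves a turnback. So the basis diagrams without turnbacks form a basis of $K$, and likewise of $K_e$.

Let $c$ be the vertical midline of $Q$. The *cuts* are $c$ and one arc across each band. They divide $\Sigma$ into two disks. Each disk has three *sides*, where a side is a copy of a cut or the end of a leg.

For a basis element $\gamma$ and a cut $d$, let $i(\gamma,d)$ be their minimal intersection number, with endpoints fixed. Put $|\gamma|=\sum_d i(\gamma,d)$. Call a crossingless diagram *normal* if it meets each of the two disks in arcs, none of which has both ends on one side. We need three standard facts. The first two hold in both $K$ and $K_e$.

**(F1)** *If a diagram meets a cut $d$ in $m$ points, then each basis element $\gamma$ in its expansion has $i(\gamma,d)\le m$ and $i(\gamma,d)\equiv m \pmod 2$.*

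To see this, resolve the crossings away from $d$ and delete the contractible loops.

**(F2)** *Every basis element has a normal representative. Every normal diagram is a basis element and meets all cuts minimally.*

For the first claim, minimize the total intersection with the cuts. An innermost arc with both ends on one side would then be a turnback, or could be pushed across a cut.

For the second, note that $\Sigma$ is homotopy equivalent to the graph dual to the cuts. Each component of a normal diagram traces a reduced path in this graph, which is cyclically reduced and nonempty for a loop. Every homotopic path reduces to this one. So the intersections are minimal, and no component is a contractible loop or a turnback.

**(F3)** *A basis element $\gamma$ of $K$ is determined by the numbers $i(\gamma,d)$.*

Indeed, if the sides of a disk carry $x,y,z$ points, a normal diagram has $(x+y-z)/2$ arcs joining the first two sides, and similarly for the other pairs.

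We also need one immediate consequence of (A). Suppose a braid on $m$ strands runs across a cut $d$, and let $\varepsilon=\pm1$. Then

$$\sigma_{i_1}^{\varepsilon}\cdots\sigma_{i_r}^{\varepsilon}=q^{\varepsilon r}\,\mathrm{id}+(\text{a combination of diagrams meeting $d$ in $m-2$ points}).\tag{3}$$

This holds because every other term contains a factor ${\supset}{\subset}$, whose gap can be slid onto $d$.

### 3.3. The test strand

Fix a cut $d$. Draw a thin neighborhood of $d$ as a rectangle with vertical midline $d$, so that its top and bottom edges lie in $\partial\Sigma$. We may assume that diagrams cross this rectangle in horizontal strands. Let $e$ be its diagonal from upper left to lower right. Note that **$e$ crosses $d$ once**. Laying $e$ over or under a tangle defines linear maps

$$\operatorname{over}_d,\ \operatorname{under}_d:K\to K_e .$$

**Lemma 1** (transparency). *If $Z\in\{X,Y,Y'\}$ meets $d$ in $m$ points, then $\operatorname{over}_d\widehat Z=\mu^m\operatorname{under}_d\widehat Z$.*

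*Proof.* We show that passing $e$ once through a threaded component multiplies the result by $\mu$. Since $\mu=q^{2N}=q^{-2N}$, it suffices to write the two positions as

$$q^NP+q^{-N}P'\qquad\text{and}\qquad q^{-N}P+q^NP'\tag{4}$$

for some $P,P'$.

For a knot, work in a thickened annulus around it, which $e$ crosses radially. Diagrams with one endpoint on each boundary circle multiply by nesting annuli. Smoothing the crossing of $e$ with the core gives the two arcs $\rho,\rho^{-1}$ that wind once around the annulus. So $e$ over $k$ copies of the core equals $(q\rho+q^{-1}\rho^{-1})^k$, and $e$ under them equals $(q^{-1}\rho+q\rho^{-1})^k$. Threading by $T_N$ gives (4) with $P=\rho^N$ and $P'=\rho^{-N}$.

For an arc, resolve the $N$ crossings of $e$ with its copies. If two adjacent crossings are smoothed differently, the piece of $e$ between them caps off two adjacent copies. The cap slides along the arc to the end of a leg and becomes a turnback. So only the two constant smoothings survive, which gives (4). ∎

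**Lemma 2** (leading terms). *Let $0\ne x\in K$ satisfy $\operatorname{over}_dx=\lambda\operatorname{under}_dx$ for a scalar $\lambda$. Among the basis elements occurring in $x$, let $\gamma$ have maximal $|\gamma|$. Then $q^{2i(\gamma,d)}=\lambda$.*

*Proof.* Let $\beta$ be a basis element of $K$, drawn as a normal diagram, and put $n=i(\beta,d)$. In the rectangle, $\operatorname{over}_d\beta$ and $\operatorname{under}_d\beta$ are the braids $\sigma_1\cdots\sigma_n$ and $\sigma_1^{-1}\cdots\sigma_n^{-1}$ on $n+1$ strands. Let $\beta^*$ be the diagram obtained by replacing either braid with the identity braid.

After cutting $\Sigma$ into its two disks, $\beta^*$ consists of the arcs of $\beta$ and two short arcs, each joining an endpoint of $e$ to a copy of $d$. So $\beta^*$ is normal. By (F2) it is a basis element of $K_e$, with the same intersection numbers as $\beta$ except for one more on $d$. Hence $|\beta^*|=|\beta|+1$, and $\beta\mapsto\beta^*$ is injective by (F3).

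By (3) and (F1),

$$\operatorname{over}_d\beta=q^{n}\beta^*+\cdots,\qquad \operatorname{under}_d\beta=q^{-n}\beta^*+\cdots,$$

where the omitted basis elements $\delta$ have $|\delta|<|\beta|$.

Let $r\ne0$ be the coefficient of $\gamma$ in $x$. By maximality, the coefficients of $\gamma^*$ in $\operatorname{over}_dx$ and $\operatorname{under}_dx$ are $rq^{i(\gamma,d)}$ and $rq^{-i(\gamma,d)}$. Their ratio is $\lambda$. ∎

### 3.4. Proof that $\Delta=0$

Let $Y_N$ and $Y'_N$ be the diagrams consisting of $N$ side-by-side copies of $Y$ and $Y'$. Both are normal and meet each band cut $N$ times. They meet $c$ in $2N$ and $0$ points, respectively.

*Neither $Y_N$ nor $Y'_N$ occurs in $\Delta$.* In $Q$, the $N$-fold cable of $X$ is a product of $N^2$ generators $\sigma_i$ on $2N$ strands. Work modulo diagrams meeting $c$ in fewer than $2N$ points. By (3), and because $T_N$ is monic,

$$\widehat X\equiv q^{N^2}Y_N,\qquad \widehat Y\equiv Y_N,\qquad \widehat{Y'}\equiv0 .$$

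Thus $\Delta\equiv0$, and by (F1) the element $Y_N$ does not occur. Turning $Q$ by a quarter turn exchanges $Y$ with $Y'$ and $\sigma$ with $\sigma^{-1}$. So the same argument, using the horizontal midline and $q^{-N^2}$, shows that $Y'_N$ does not occur.

*If $\Delta\neq0$, then one of them occurs.* Choose $\gamma$ occurring in $\Delta$ with $|\gamma|$ maximal.

- Let $d$ be a band cut. Each of $X,Y,Y'$ meets $d$ once, so Lemmas 1 and 2 give $q^{2i(\gamma,d)}=q^{2N}$. By (F1), $i(\gamma,d)=N-2k$ with $0\le k\le N/2$. Then $q^{4k}=1$, so $k=0$ and $i(\gamma,d)=N$.
- Each of $X,Y,Y'$ meets $c$ an even number of times, so the lemmas give $q^{2i(\gamma,c)}=1$. By (F1), $i(\gamma,c)=2j$ with $0\le j\le N$. Then $q^{4j}=1$, so $j=N$ or $j=0$.

By (F3), $\gamma$ is $Y_N$ or $Y'_N$. This contradiction shows that $\Delta=0$, and proves (a). ∎

## 4. Splitting

By (a), both $\Theta\Phi$ and $\Phi\Theta$ are well-defined linear maps.

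**Step 1: arcs cut once.** *The two maps agree on a tangle $\alpha$ if every component of $\alpha$ that meets $D$ is an arc meeting $D$ once.*

Consider one such arc. Its copies meet $a$ in $N$ consecutive points, and $\Theta$ sums over the words $s\in\{\pm\}^N$ of states at these points. Fix the states at all other cut points, and let $w(s)$ be the resulting term.

Apply (E) to two adjacent copies at $a_1$. The term $\supset$ vanishes: the cap slides to the original endpoint of that half of the arc, where the states are equal and (D) applies. The same holds at $a_2$. Therefore

$$w(\cdots{-+}\cdots)=q^4\,w(\cdots{+-}\cdots).$$

So if the plus signs of $s$ occupy positions $i_1,\dots,i_k$, then $w(s)=q^{4(i_1+\dots+i_k)}w_k$, where $w_k$ depends only on $k$. Since $q^4$ has order $N$,

$$\prod_{i=1}^N(1+q^{4i}x)=1-(-x)^N .$$

Comparing coefficients of $x^k$ shows that the terms with $k$ plus signs sum to zero for $0<k<N$. Only the two constant words remain. Doing this for each arc that meets $D$ leaves exactly $\Phi\Theta(\alpha)$.

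**Step 2: add two markings.** Take a collar of $D$ that misses the closure of $\mathcal N$. It meets $\partial M$ in an annulus. In this annulus choose new markings $u_1,u_2$, one on each side of $D$, and put $\mathcal U=u_1\cup u_2$.

Wherever a tangle crosses $D$, pull the strand on each side of the crossing point toward the new marking on that side, without moving it through $D$. Break the strand at both markings using (E), solved for $\supset$. In each resulting term, the component through that point of $D$ is an arc from $u_1$ to $u_2$ meeting $D$ once.

Thus the tangles of Step 1 span $\mathscr S_\eta(M,\mathcal N\cup\mathcal U)$, and (b) holds for $(M,\mathcal N\cup\mathcal U)$.

**Step 3: remove them.** The maps induced by adding $\mathcal U$ commute with $\Theta$ and $\Phi$, by the defining formulas. So Step 2 gives $\iota\circ(\Theta\Phi-\Phi\Theta)=0$ on $\mathscr S_\eta(M,\mathcal N)$, where

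$$\iota:\mathscr S_\omega(M',\mathcal N')\to\mathscr S_\omega(M',\mathcal N'\cup\mathcal U).$$

It remains to see that $\iota$ is injective. For $i=1,2$, the $i$-th copy of $D$ and the adjacent half of the annulus form a disk in $\partial M'$. This disk contains $a_i$ and $u_i$ and no other marking. Inside it, prolong $a_i$ to an oriented interval $v_i$ that contains $u_i$ with its given orientation. The composite

$$\mathscr S_\omega(M',\mathcal N')\xrightarrow{\ \iota\ }\mathscr S_\omega(M',\mathcal N'\cup\mathcal U)\longrightarrow\mathscr S_\omega(M',\mathcal N\cup v_1\cup v_2)$$

only lengthens the markings $a_1,a_2$. It is an isomorphism, with inverse given by sliding endpoints along $v_i$ back into $a_i$. Hence $\iota$ is injective, which proves (b). ∎

## References

[BL] W. Bloomquist and T. T. Q. Lê, *The Chebyshev–Frobenius homomorphism for stated skein modules of 3-manifolds*, Math. Z. 301 (2022); arXiv:2011.02130.

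[BW] F. Bonahon and H. Wong, *Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations*, Invent. Math. 204 (2016), 195–243.

[FKL] C. Frohman, J. Kania-Bartoszynska and T. T. Q. Lê, *Unicity for representations of the Kauffman bracket skein algebra*, Invent. Math. 215 (2019), 609–650.

[HT] V. Higgins and I. Tambe, *Steinberg skein identities at roots of unity*, arXiv:2509.05502.

[KLW] H. K. Kim, T. T. Q. Lê and Z. Wang, *Frobenius homomorphisms for stated $\mathrm{SL}_n$-skein modules*, arXiv:2504.08657.

[KQ] J. Korinman and A. Quesney, *Classical shadows of stated skein representations at roots of unity*, arXiv:1905.03441.

[L1] T. T. Q. Lê, *On Kauffman bracket skein modules at roots of unity*, Algebr. Geom. Topol. 15 (2015), 1093–1117.

[L2] T. T. Q. Lê, *Triangular decomposition of skein algebras*, Quantum Topol. 9 (2018), 591–632.

[LP] T. T. Q. Lê and J. Paprocki, *On Kauffman bracket skein modules of marked 3-manifolds and the Chebyshev–Frobenius homomorphism*, Algebr. Geom. Topol. 19 (2019), 3453–3509.

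[P] J. H. Przytycki, *Fundamentals of Kauffman bracket skein modules*, Kobe J. Math. 16 (1999), 45–66.
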